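# The number of disjoint perfect matchings of random regular hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the largest number of edge-disjoint perfect matchings of a random $r$-regular $s$-uniform hypergraph, for every fixed $s\ge 9$ and every fixed $r$. With probability tending to 1 it is the largest $j$ for which $r!/(r-j)!>[r^r/(r-j)^{r-j}]^{1-1/s}$, or 0 if there is no such $j$. Previously the thresholds for one perfect matching and for a complete factorisation were known, and these differ by a factor of about $e$. We also give conditions under which the hypergraph is contiguous to a union of independent random regular hypergraphs of prescribed degrees. They are necessary and sufficient for a large class of degree lists. The proofs use small subgraph conditioning. The main new step is an entropy inequality for random permutations in which some labels are interchangeable.

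## 1 Introduction

### 1.1 Background

A hypergraph is *$s$-uniform* if every edge is a set of $s$ vertices, and *$r$-regular* if every vertex lies in $r$ edges. A *perfect matching* is a 1-regular spanning subhypergraph. Fix $s\ge3$, and let $\mathcal G_{n,r}$ be a uniformly random $r$-regular $s$-uniform hypergraph on $[n]$ without repeated edges. Degrees are fixed as $n\to\infty$, and $s$ is assumed to divide $dn$ for every degree $d$ under discussion. An event holds *a.a.s.* if its probability tends to 1. Two sequences of random hypergraphs are *contiguous* if the same events hold a.a.s. in both.

For graphs, decompositions of this model are completely understood. A random $r$-regular graph with $r\ge3$ is contiguous to an edge-disjoint union of random regular graphs of any degrees summing to $r$. This follows from work of Robinson and Wormald [11], Janson [6] and Molloy et al. [8]; see the survey [12]. For hypergraphs such statements fail when the degree is small. The thresholds can be expressed through
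$$g(x)=\log x!-\theta\,x\log x,\qquad \theta=1-\frac1s,$$
where $g(0)=g(1)=0$. The first part of the following theorem is due to Cooper, Frieze, Molloy and Reed, and the second to Frieze and Pérez-Giménez.

**Theorem 1** ([4, 5]). *Let $s\ge3$ and $r\ge2$.*

1. *If $g(r)>g(r-1)$ then $\mathcal G_{n,r}$ a.a.s. has a perfect matching. If $g(r)<g(r-1)$ then a.a.s. it has none.*
2. *If $g(r)>0$ then $\mathcal G_{n,r}$ is contiguous to the union of $r$ independent uniform perfect matchings.*

Thresholds are also known for 2-regular spanning subhypergraphs [9] and for loose Hamilton cycles [1].

The two thresholds in Theorem 1 lie near $e^{s-1}$ and $e^s$. As far as we know, the number of perfect matchings that can be packed between them has not been determined. We show (Theorem 7) that for $s\ge9$ this number is a.a.s.
$$j^*(r)=\max\{j\in\{0,\dots,r\}: j=0\ \text{ or }\ g(r)>g(r-j)\}.\tag{1}$$

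We deduce this from a contiguity theorem for general lists of degrees (Theorem 6). One case of that theorem is as follows. Suppose that $s\ge9$, that exactly $t$ of the degrees equal 1, and that the others sum to more than $e\,2^{s+1}$. Then $\mathcal G_{n,r}$ is contiguous to the corresponding union if and only if $t\le j^*(r)$. In this range, a shortage of perfect matchings is the only obstruction to the analogue of the theorem for graphs.

Our results have two limitations. For $3\le s\le8$ we prove that (1) is an upper bound, but not that it is attained. By Theorem 1, this leaves finitely many pairs $(r,s)$ unsettled. We also do not classify all lists having two or more degrees greater than 1 whose sum is small.

### 1.2 Naïve packing

An obvious way to pack matchings is to delete a uniformly random perfect matching, and to repeat until none remains. Call this procedure PEEL. The function $g$ decreases to a minimum at an integer $x_0\approx e^{s-1}$ and then increases. We will see that PEEL a.a.s. stops when the degree has fallen to $x_0$. An optimal packing continues past $x_0$, down to the smallest degree at which $g$ is still below $g(r)$.

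The difference is substantial. Stirling's formula gives $g(x)=(x/s)\log(x/e^s)+O(\log x)$. Let $r=\lfloor ce^s\rfloor$ with $1/e<c<1$, and let $s\to\infty$. Then PEEL finds about $(c-1/e)e^s$ matchings, whereas
$$j^*(r)\sim(c-c')e^s,\qquad\text{where }c'\in(0,1/e)\text{ solves }c'\log c'=c\log c.$$
For $c$ near $1/e$ the optimum is about twice what PEEL finds. Applying the first part of Theorem 1 repeatedly therefore cannot give (1).

### 1.3 Our proof

Let $\mathbf r=(r_1,\dots,r_k)$ be a list of positive integers with sum $r$. A *decomposition of type $\mathbf r$* is a colouring of the edges with colours $1,\dots,k$ in which every vertex lies in $r_a$ edges of colour $a$, for each $a$. Packings of $j<r$ perfect matchings correspond to the type $(1,\dots,1,r-j)$.

We work in the configuration model. Take $n$ *cells* of $r$ points each, and partition the $rn$ points uniformly at random into *blocks* of size $s$. Identifying the points of each cell turns the blocks into edges. The configuration is *simple* if no block meets a cell twice and no two blocks give the same edge. Conditioned on being simple, it gives $\mathcal G_{n,r}$. We write $Y$ for the number of decompositions of type $\mathbf r$ of the configuration.

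In Section 2 we find the first two moments of $Y$. The difficulty is a global maximisation in the second moment. When every $r_a=1$, Frieze and Pérez-Giménez [5] solve it with the following inequality of Bristiel and Caputo [3]. For a random permutation $\pi$ of $[r]$, with $H$ denoting entropy,
$$\sum_x\bigl(\log r-H(\pi(x))\bigr)\le\frac{r\log r}{\log r!}\bigl(\log r!-H(\pi)\bigr).\tag{2}$$
The constant in (2) is sharp, and it suffices only when $g(r)>0$.

We obtain a better inequality for permutations with interchangeable labels by studying a maximiser. Conditioning cannot improve a maximiser, and this forces each label that is alone in its class to be either deterministic or widely spread. Deterministic labels are removed by induction. If there are none, we reveal the labels in random order, as in Radhakrishnan's proof of Bregman's theorem [10], using the marginals as weights as Anari and Rezaei do [2].

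In Section 3 we condition on short cycles to find the limiting distribution of $Y$. The local moment calculations there and in Section 2 extend those of [5]. Section 4 treats contiguity and packing.

## 2 Expectation and variance of decompositions

We begin with two facts about $g$. Until the end of the proof of Theorem 2, $s\ge3$ may be any real number, unless stated otherwise.

**Fact 1.** *On the positive integers, $g$ first decreases and then increases. In particular $g(x)\le\max\{g(M),g(r)\}$ for integers $0\le M\le x\le r$.*

*Proof.* Put $h(x)=(x-1)\log\frac{x}{x-1}$. For $x\ge2$,
$$g(x)-g(x-1)=\frac{\log x-(s-1)h(x)}{s},$$
which is negative at $x=2$ and positive for large $x$. We have $0<h'(x)<\frac1{x(x-1)}$ and $h(x)\ge\log2\ge\frac{\log x}{x-1}$. Hence $h'(x)\log x<h(x)/x$, so $h(x)/\log x$ is strictly decreasing. The increments therefore change sign once. □

**Fact 2.** *If $s\ge3$, $r\ge2$ and $0\le M<r$ are integers, then $g(r)\ne g(M)$.*

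*Proof.* We may assume that $M\ge1$. Equality would mean $(r!/M!)^sM^{M(s-1)}=r^{r(s-1)}$. If $r\ge3$, then $r-1$ divides the left side and is coprime to the right side. If $r=2$, the equation gives $s=2$. □

Take $r$ *labels*, divided into classes of sizes $r_1,\dots,r_k$. A random bijection $\pi$ from the labels to $[r]$ is *$\mathbf r$-symmetric* if its law is unchanged by permuting the labels within any class. Define
$$G(\pi)=H(\pi)-\theta\sum_xH(\pi(x)).$$
Let $\Gamma(\mathbf r)$ be the maximum of $G$ over $\mathbf r$-symmetric $\pi$, with $\Gamma(\emptyset)=0$. The uniform bijection shows that $\Gamma(\mathbf r)\ge g(r)$, and equality holds if $k=1$. By symmetry,
$$\mathbb P[\pi(x)=i]\le1/r_a\quad\text{for every label $x$ in class $a$.}\tag{3}$$
We write $\eta(z)=-z\log z$.

**Lemma 1.** *Let $m\ge2$ be real and let $r\ge e\,m^{1+s/(m-1)}$. If $\mathbb P[\pi(x)=i]\le1/m$ for all $x$ and $i$, then $G(\pi)\le g(r)$.*

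*Proof.* Order the labels uniformly at random, independently of $\pi$. Fix a label $x$, and put $y_i=\mathbb P[\pi(x)=i]$. Let $U$ be the set of values not taken by the labels preceding $x$, and let $y(U)=\sum_{i\in U}y_i$. The contribution of $x$ to the chain rule for $H(\pi)$, averaged over the order, is at most
$$H(\pi(x)\mid U)\le\mathbb E\log\frac{y(U)}{y_{\pi(x)}}=H(\pi(x))+\mathbb E\log y(U).$$
Given $\pi$, the number $t=|U|-1$ is uniform on $\{0,\dots,r-1\}$. Given also $t$, the set $U$ consists of $\pi(x)$ and a uniform $t$-subset of the other values. Jensen's inequality gives $\mathbb E\log y(U)\le\sum_iy_i\psi(y_i)$, where
$$\psi(z)=\frac1r\sum_{t=0}^{r-1}\log\bigl(z+(1-z)\tau_t\bigr),\qquad\tau_t=\frac t{r-1}.$$
Therefore
$$G(\pi)\le\sum_{x,i}F\bigl(\mathbb P[\pi(x)=i]\bigr),\qquad F(z)=\frac{\eta(z)}s+z\psi(z).$$

Since $\psi(1/r)=\frac1r\log r!-\log r$, we have $r^2F(1/r)=g(r)$. The $r^2$ probabilities in the sum have average $1/r$. So it suffices to show that $F\le L$ on $[0,1/m]$, where $L$ is the tangent to $F$ at $1/r$.

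We first compare the two functions at $1/m$. We have
$$L(z)=z\Bigl(\frac{\log r}s+\psi(1/r)\Bigr)+\Bigl(z-\frac1r\Bigr)\Bigl(\frac{\psi'(1/r)}r-\frac1s\Bigr).$$
As $\psi'\ge0$, $\psi(1/r)>-1$ and $1/m>1/r$, this gives
$$mL(1/m)>\frac{\log r-1}s-1 .$$
The average of a concave function over $\tau_0,\dots,\tau_{r-1}$ is at most its integral over $[0,1]$. Indeed, both the trapezoidal sum and the mean of the two end values are at most the integral. Thus $\psi(1/m)\le-1+\frac{\log m}{m-1}$, and by the assumption on $r$,
$$mF(1/m)\le\frac{\log m}s-1+\frac{\log m}{m-1}\le\frac{\log r-1}s-1 .$$
Hence $F(1/m)<L(1/m)$.

Next, differentiation gives
$$zF''(z)=-\frac1s+\frac1r\sum_t(2w_t-w_t^2),\qquad w_t=\frac{z(1-\tau_t)}{\tau_t+z(1-\tau_t)}\in[0,1].$$
The right side is nondecreasing in $z$. So there is $z_0\in[0,1/m]$ such that $F$ is concave on $[0,z_0]$ and convex on $[z_0,1/m]$. We must have $z_0>1/r$, since otherwise convexity would give $F(1/m)\ge L(1/m)$. Concavity now gives $F\le L$ on $[0,z_0]$. On $[z_0,1/m]$ the function $F-L$ is convex and is nonpositive at both ends. □

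The next lemma concerns labels that form a class by themselves, to which (3) gives no useful bound.

**Lemma 2.** *Let $s\ge9$, let $\pi$ attain $\Gamma(\mathbf r)$, and let $x$ be a label in a class of size 1. Then either $\pi(x)$ is deterministic, or $\mathbb P[\pi(x)=i]\le1/500$ for all $i$ and $r>e\,2^{s+1}$.*

*Proof.* Put $y_i=\mathbb P[\pi(x)=i]$, and suppose that every $y_i<1$. For $S\subseteq[r]$, let $Z=\pi(x)$ if $\pi(x)\in S$, and $Z=*$ otherwise. Each conditional law of $\pi$ given $Z$ is $\mathbf r$-symmetric, so it has value at most $G(\pi)$. Averaging over $Z$, and writing $I$ for mutual information, we get
$$H(Z)\ge\theta\sum_{x'}I(\pi(x');Z).\tag{4}$$

The term $x'=x$ equals $H(Z)$. For $x'\ne x$ put $\rho_{x'i}=\mathbb P[\pi(x')=i]$. Then
$$I(\pi(x');Z)=\sum_i\Bigl(\eta(\rho_{x'i})-\mathbb E\,\eta\bigl(\mathbb P[\pi(x')=i\mid Z]\bigr)\Bigr),$$
and every summand is nonnegative because $\eta$ is concave. If $i\in S$, the conditional probability vanishes on the event $Z=i$. Jensen's inequality on the complement of this event shows that the summand is at least
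$$\eta(\rho_{x'i})-(1-y_i)\,\eta\Bigl(\frac{\rho_{x'i}}{1-y_i}\Bigr)=\rho_{x'i}\log\frac1{1-y_i}.$$
Since $\sum_{x'\ne x}\rho_{x'i}=1-y_i$, inequality (4) yields
$$H(Z)\ge(s-1)\sum_{i\in S}\eta(1-y_i).\tag{5}$$

First take $S=\{i\}$, where $y_i>0$. Then (5) reads $\eta(y_i)\ge(s-2)\eta(1-y_i)$. The function $\eta(z)-\eta(1-z)$ is strictly convex on $[1/2,1]$ and vanishes at both ends, so $y_i\le1/2$. Using $\eta(1-z)\ge z(1-z)$, we also get $\log(1/y_i)\ge7(1-y_i)$. This gives first $y_i\le e^{-3.5}<0.031$, and then $y_i\le e^{-6.78}<1/500$.

Now take $S=[r]$. Then
$$\log r\ge H(Z)\ge(s-1)\sum_iy_i(1-y_i)\ge0.998(s-1)>1+(s+1)\log2 .$$
The last inequality holds at $s=9$, where the two sides are $7.984$ and $7.931\ldots$, and hence for all $s\geq 9$. □

Let $\mathbf r'$ be the list obtained from $\mathbf r$ by deleting the entries equal to 1. From now on $M$ denotes the sum of the entries of $\mathbf r'$.

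**Lemma 3.** *If $s\ge9$, then $\Gamma(\mathbf r)\le\max\{g(r),\Gamma(\mathbf r')\}$.*

*Proof.* We show by induction on $r-M$ that
$$\Gamma(\mathbf r)\le\max\{\Gamma(\mathbf r'),g(M+1),\dots,g(r)\}.$$
This suffices, by Fact 1 and because $\Gamma(\mathbf r')\ge g(M)$.

The case $r=M$ is trivial. Otherwise let $\pi$ attain $\Gamma(\mathbf r)$. If some label in a class of size 1 has a deterministic value, delete the label and its value. This does not change $G$, and the induction hypothesis applies. If there is no such label, Lemma 2 and (3) show that all the probabilities $\mathbb P[\pi(x)=i]$ are at most $1/2$, and that $r>e\,2^{s+1}$. Lemma 1 with $m=2$ then gives $G(\pi)\le g(r)$. □

Call $\mathbf r$ *tame* if $\mathbf r'$ has at most one entry, or if
$$M>e\,m^{1+s/(m-1)}\quad\text{for some real $m$ with }2\le m\le\min\mathbf r'.$$
Thus $\mathbf r$ is tame whenever $M>e\,2^{s+1}$. Call $\mathbf r$ *good* if $k\ge2$ and at least one of the following holds:

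- (a) $\mathbf r$ is tame and has no entry equal to 1;
- (b) $s\ge9$, $\mathbf r$ is tame, and $g(r)>g(M)$;
- (c) $s\ge9$ and $g(r)>g(\max_ar_a)$;
- (d) $g(r)>0$.

Let $\Omega$ be the set of words $\omega\in[k]^r$ containing each letter $a$ exactly $r_a$ times, and let $K=|\Omega|$. For a distribution $\nu$ on $\Omega$, put $\nu_{ib}=\nu(\omega_i=b)$ and
$$D(\nu)=\log K-H(\nu),\qquad E(\nu)=\sum_{i,b}\nu_{ib}\log\frac{r\,\nu_{ib}}{r_b}.$$

**Theorem 2.** *If $\mathbf r$ is good, there is $\gamma<1$ such that $\theta E(\nu)\le\gamma D(\nu)$ for all $\nu$.*

*Proof.* We first check that $\Gamma(\mathbf r)\le g(r)$. If $\mathbf r$ is tame, then $\Gamma(\mathbf r')=g(M)$, either trivially or by (3) and Lemma 1. This settles (a), and with Lemma 3 it settles (b). In case (c), split every class except a largest one into classes of size 1. This cannot decrease $\Gamma$, and the resulting list satisfies (b). Case (d) follows from (2).

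Given $\nu$, draw $\omega$ from it. For each $b$, assign the labels of class $b$ uniformly at random to the positions carrying the letter $b$. The resulting bijection $\pi$ is $\mathbf r$-symmetric. It has $H(\pi)=H(\nu)+\sum_b\log r_b!$, and $\mathbb P[\pi(x)=i]=\nu_{ib}/r_b$ for $x$ in class $b$. Consequently
$$D(\nu)-\theta E(\nu)=g(r)-G(\pi)\ge0 .$$
Each of (a)–(d) remains true when $s$ is slightly increased. Hence $D\ge\theta'E$ for some $\theta'>\theta$, and we take $\gamma=\theta/\theta'$. □

We now return to integer $s$ and compute the moments of $Y$.

**Theorem 3.** *For every $\mathbf r$,*
$$\mathbb E[Y]\sim s^{(k-1)/2}\exp\Bigl(n\Bigl[g(r)-\sum_ag(r_a)\Bigr]\Bigr).$$
*If $\mathbf r$ is good, then $r>s$ and, with $d=(k-1)^2$,*
$$\frac{\mathbb E[Y^2]}{\mathbb E[Y]^2}\to\Bigl(\frac{r-1}{r-s}\Bigr)^{d/2}.$$

*Proof.* Let $T(q)$ be the number of partitions of $q$ points into blocks of size $s$, so that $T(q)=0$ unless $s\mid q$. For multiples $q$ of $s$, Stirling's formula gives
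$$T(q)=\frac{q!}{(q/s)!\,(s!)^{q/s}}=c(q)\,(q/e)^{\theta q}\,((s-1)!)^{-q/s},\tag{6}$$
where $c(q)\to\sqrt s$ and $c(q)$ is bounded above and away from 0.

A configuration together with a decomposition is specified by a word in $\Omega$ for each cell, and a partition of the points of each colour into blocks. Thus
$$\mathbb E[Y]=K^n\prod_aT(r_an)\big/T(rn),$$
and (6) gives the first claim.

For the second moment, choose two words for each cell, independently and uniformly. Let $N_{ab}$ be the number of points with first colour $a$ and second colour $b$. A configuration respects both colourings exactly when each of these $k^2$ sets of points is a union of blocks. Hence
$$\frac{\mathbb E[Y^2]}{\mathbb E[Y]^2}=\mathbb E[V_n],\qquad V_n=\frac{T(rn)\prod_{a,b}T(N_{ab})}{\prod_aT(r_an)^2}.$$
By renumbering the points of each cell, we may fix the first word. Let $I_a$ be the set of its positions with letter $a$. Let $\nu$ be the empirical distribution of the $n$ second words, and put $A_{ab}=N_{ab}/n=\sum_{i\in I_a}\nu_{ib}$. If $s$ divides every $N_{ab}$, then (6) gives
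$$V_n=\frac{c(rn)\prod_{a,b}c(N_{ab})}{\prod_ac(r_an)^2}\,e^{\theta nB},\qquad B=\sum_{a,b}A_{ab}\log\frac{rA_{ab}}{r_ar_b}.\tag{7}$$
Otherwise $V_n=0$.

We show next that $(V_n)$ is uniformly integrable. Convexity gives $B\le E(\nu)$, so $V_n=O(e^{\gamma nD(\nu)})$ by Theorem 2. It is enough to bound $\mathbb E[e^{\gamma'nD(\nu)}]$ for a fixed $\gamma'\in(\gamma,1)$.

A given value of $\nu$ with all masses at least $1/(2K)$ has probability $O(n^{-(K-1)/2})e^{-nD(\nu)}$. By Pinsker's inequality, $D(\nu)$ is at least half the squared Euclidean distance from $\nu$ to the uniform distribution. These values therefore contribute $O(1)$. Each of the remaining, polynomially many, values has probability at most $e^{-nD(\nu)}$, with $D(\nu)$ bounded away from 0. They contribute $o(1)$.

It remains to find the limit in distribution of $V_n$. The matrix $N$ is a sum of $n$ independent, identically distributed tables, one for each cell. With $p_a=r_a/r$, entry $(a,b)$ of one table has mean $rp_ap_b$. The covariance of entries $(a,b)$ and $(a',b')$ is
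$$\frac{r^2}{r-1}\bigl(p_a\mathbf 1_{a=a'}-p_ap_{a'}\bigr)\bigl(p_b\mathbf 1_{b=b'}-p_bp_{b'}\bigr).$$
The central limit theorem and a second-order expansion of $B$ give $nB\to\frac{r}{2(r-1)}\chi^2_d$ in distribution, where $\chi_d^2$ is a chi-squared variable with $d$ degrees of freedom.

Let $\Lambda\cong\mathbb Z^d$ be the lattice of integer $k\times k$ matrices with zero row and column sums. Subtracting $\operatorname{diag}(\mathbf r)$ from one table gives a random $\xi\in\Lambda$. The support of $\xi$ contains 0. It also contains the matrix of every cyclic exchange of points among distinct colours. These matrices generate $\Lambda$: the off-diagonal entries of an element of $\Lambda$ form an integer circulation, which becomes a sum of directed cycles once enough 2-cycles are added.

It follows that $|\mathbb E[\phi(\xi)]|<1$ for every nontrivial character $\phi$ of $\Lambda/s\Lambda$. Taking joint characteristic functions, the class of $N-n\operatorname{diag}(\mathbf r)$ modulo $s\Lambda$ is asymptotically uniform, and asymptotically independent of $(N-\mathbb E[N])/\sqrt n$. Since $s\mid r_an$ for all $a$, this class is zero exactly when $s$ divides every $N_{ab}$. That event therefore has limiting probability $s^{-d}$.

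The fraction in (7) tends to $s^{d/2}$. By uniform integrability,
$$\mathbb E[V_n]\to s^{-d/2}\,\mathbb E\Bigl[\exp\Bigl(\frac{\theta r}{2(r-1)}\chi^2_d\Bigr)\Bigr],$$
and the limit is finite. Hence $\theta r<r-1$, which is to say $r>s$. The limit equals
$$s^{-d/2}\Bigl(1-\frac{\theta r}{r-1}\Bigr)^{-d/2}=\Bigl(\frac{r-1}{r-s}\Bigr)^{d/2}.$$
□

The limit in Theorem 3 exceeds 1, so Chebyshev's inequality does not show that $Y>0$ a.a.s. The excess is accounted for by short cycles.

## 3 Asymptotic distribution of decompositions

We use the following form of the small subgraph conditioning method, in which $(x)_j$ denotes the falling factorial.

**Theorem 4** (Janson [6]; see [7, Chapter 9]). *Let $\lambda_\ell>0$ and $\delta_\ell\ge-1$ be constants, for $\ell\ge1$. For each $n$, let $Y\ge0$ be a random variable with $\mathbb E[Y]>0$, and let $X_1,X_2,\dots$ be nonnegative integer random variables on the same space. Suppose that:*

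1. *the $X_\ell$ converge jointly in distribution to independent Poisson variables $Z_\ell$ with means $\lambda_\ell$;*
2. *$\mathbb E[Y\prod_\ell(X_\ell)_{j_\ell}]/\mathbb E[Y]\to\prod_\ell(\lambda_\ell(1+\delta_\ell))^{j_\ell}$ for every finite sequence $(j_\ell)$ of nonnegative integers;*
3. *$\sum_\ell\lambda_\ell\delta_\ell^2<\infty$;*
4. *$\mathbb E[Y^2]/\mathbb E[Y]^2\to\exp(\sum_\ell\lambda_\ell\delta_\ell^2)$.*

*Then $Y/\mathbb E[Y]$ converges in distribution, jointly with the $X_\ell$, to $\prod_\ell(1+\delta_\ell)^{Z_\ell}e^{-\lambda_\ell\delta_\ell}$. This product has mean 1, and it is almost surely positive on the event that $Z_\ell=0$ whenever $\delta_\ell=-1$.*

Form the bipartite multigraph whose vertices are the cells and the blocks, with one edge for each point. Let $X_\ell$ count its cycles of length $2\ell$.

**Lemma 4.** *Conditions 1 and 2 of Theorem 4 hold with*
$$\lambda_\ell=\frac{((r-1)(s-1))^\ell}{2\ell},\qquad\delta_\ell=(k-1)\Bigl(\frac{-1}{r-1}\Bigr)^\ell.$$

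*Proof.* Weighting configurations by $Y$ gives the following model. Choose a uniform word for each cell. Then partition the points of each colour uniformly into blocks.

Consider a rooted, oriented cycle whose successive blocks have colours $a_1,\dots,a_\ell$, with indices read modulo $\ell$. Its cells can be chosen in $(1+o(1))n^\ell$ ways. In the cell between blocks $i-1$ and $i$, its two points can be chosen in $r_{a_{i-1}}Q_{a_{i-1}a_i}$ ways, where $Q_{ab}=r_b-\mathbf 1_{a=b}$. The chosen points are joined by $\ell$ distinct blocks with probability $(1+o(1))\prod_i\frac{s-1}{r_{a_i}n}$. The matrix $Q$ has the eigenvalue $r-1$ once and the eigenvalue $-1$ with multiplicity $k-1$. So the mean of $X_\ell$ in the weighted model tends to
$$\frac{(s-1)^\ell}{2\ell}\operatorname{tr}Q^\ell=\lambda_\ell(1+\delta_\ell).$$

The same count factorises over any fixed collection of vertex-disjoint cycles. If distinct cycles intersect, their union has more edges than vertices, and its expected number of copies is $O(1/n)$. This proves condition 2. The same calculation with a single colour gives the factorial moments in the unweighted model, and hence condition 1. □

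**Theorem 5.** *Let $\mathbf r$ be good, and let $\widehat Y$ be the number of decompositions of type $\mathbf r$ of $\mathcal G_{n,r}$. Then $\mathbb E[\widehat Y]\sim e^{(k-1)(s-1)/2}\,\mathbb E[Y]$. Moreover $\widehat Y/\mathbb E[\widehat Y]$ is bounded in $L^2$, and converges in distribution to*
$$W=\prod_{\ell\ge2}(1+\delta_\ell)^{Z_\ell}e^{-\lambda_\ell\delta_\ell},$$
*which is almost surely positive.*

*Proof.* Since $r>s$,
$$\sum_{\ell\ge1}\lambda_\ell\delta_\ell^2=\frac d2\sum_{\ell\ge1}\frac1\ell\Bigl(\frac{s-1}{r-1}\Bigr)^\ell=\frac d2\log\frac{r-1}{r-s}.$$
Theorem 3 and Lemma 4 therefore supply all the hypotheses of Theorem 4. As $k\le r$, we have $\delta_1\ge-1$, and $|\delta_\ell|<1$ for $\ell\ge2$.

The expected number of pairs of blocks meeting the same $s$ cells is $O(n^{2-s})$. So, up to an event of probability $o(1)$, the configuration is simple exactly when $X_1=0$. This has limiting probability $e^{-\lambda_1}>0$.

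Conditioned on simplicity, $Y/\mathbb E[Y]$ is thus bounded in $L^2$. By the joint convergence in Theorem 4, it converges in distribution to $e^{-\lambda_1\delta_1}W$. Finally, $\mathbb E[W]=1$ and $-\lambda_1\delta_1=(k-1)(s-1)/2$. □

## 4 Contiguity and packing

Let $\mathcal G_{n,\mathbf r}$ be the union of independent copies of $\mathcal G_{n,r_1},\dots,\mathcal G_{n,r_k}$. Two of these have $O(n^{2-s})$ common edges in expectation. They are therefore a.a.s. edge-disjoint, and we condition on this event.

**Theorem 6.** *If $\mathbf r$ is good, then $\mathcal G_{n,r}$ and $\mathcal G_{n,\mathbf r}$ are contiguous. If $s\ge9$, $k\ge2$, and $\mathbf r$ is tame with exactly $t$ entries equal to 1, then they are contiguous if and only if $t\le j^*(r)$.*

*Proof.* The density of $\mathcal G_{n,\mathbf r}$ with respect to $\mathcal G_{n,r}$ is $R_n=\widehat Y/\mathbb E[\widehat Y]$. Let $\mathbf r$ be good, and let $\mathcal E_n$ be a sequence of events. Since $R_n$ is bounded in $L^2$, if $\mathbb P[\mathcal G_{n,r}\in\mathcal E_n]\to0$ then $\mathbb P[\mathcal G_{n,\mathbf r}\in\mathcal E_n]\to0$. Conversely, for every $\varepsilon>0$,
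$$\mathbb P[\mathcal G_{n,r}\in\mathcal E_n]\le\mathbb P[R_n\le\varepsilon]+\varepsilon^{-1}\mathbb P[\mathcal G_{n,\mathbf r}\in\mathcal E_n].$$
As $W>0$ almost surely, the upper limit of the first term tends to 0 with $\varepsilon$. This proves the first statement.

Now let $s\ge9$ and let $\mathbf r$ be tame, so that $M=r-t$. If $t=0$, then (a) holds. If $1\le t\le j^*(r)$, then $g(r)>g(r-j^*(r))$, and Fact 1 gives $g(r)>g(M)$. So (b) holds.

If $t>j^*(r)$, then $g(r)<g(r-t)$ by Fact 2. Apply the first part of Theorem 3 to the type consisting of $t$ ones followed by $r-t$, omitting the last entry if it is 0. The expected number of decompositions of this type is $O(e^{n(g(r)-g(r-t))})=o(1)$. The configuration is simple with probability bounded away from 0, so a.a.s. $\mathcal G_{n,r}$ does not have $t$ edge-disjoint perfect matchings. On the other hand, $\mathcal G_{n,\mathbf r}$ always does. □

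The criterion in Theorem 6 is not the first moment condition for $Y$ itself. For example, let $s\ge9$ and $\mathbf r=(1,q,q)$, with $e\,2^{s+1}<2q<x_0$. Then $\mathbb E[Y]$ grows exponentially, but a.a.s. there is no decomposition.

**Theorem 7.** *Let $s\ge9$ and $r\ge2$, and let $n\to\infty$ through multiples of $s$.*

1. *A.a.s. the maximum number of edge-disjoint perfect matchings of $\mathcal G_{n,r}$ is $j^*(r)$.*
2. *For $1\le j\le j^*(r)$, the hypergraph $\mathcal G_{n,r}$ is contiguous to the union of $\mathcal G_{n,r-j}$ and $j$ uniform perfect matchings, all independent.*
3. *A.a.s. PEEL finds exactly $\max\{r-x_0,0\}$ perfect matchings.*

*Proof.* A list with at most one entry greater than 1 is tame, so Theorem 6 gives the second statement. This implies the lower bound in the first statement. The upper bound was shown in the last paragraph of the proof of Theorem 6, and that argument is valid for every $s\ge3$.

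We prove the third statement by induction on $r$. If $r\le x_0$, then $g(r)<g(r-1)$, and a.a.s. there is no perfect matching. If $r>x_0$, then the type $(1,r-1)$ is good. Consider two laws on pairs consisting of an $r$-regular hypergraph and one of its perfect matchings. The first is the uniform law on all such pairs. The second takes $\mathcal G_{n,r}$ and then a uniform perfect matching of it, which exists a.a.s.

The density of the first law with respect to the second is $R_n$, so the two are contiguous as in Theorem 6. Under the first law, deleting the matching leaves a hypergraph whose law is within $o(1)$ of $\mathcal G_{n,r-1}$ in total variation. By induction, PEEL a.a.s. finds $r-1-x_0$ further matchings under the first law, and hence also under the second. □
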